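# A free-energy barrier that reverse annealing cannot remove in CDMA multiuser detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Code-division multiple-access (CDMA) multiuser detection has a hard phase, in which approximate message passing (AMP) stops short of the Bayes-optimal error. Arai, Ohzeki and Tanaka predicted that adiabatic reverse annealing (ARA) avoids the associated first-order transition when an oracle supplies a good initial candidate. They left open the theory for candidates computed from the data. We prove that the free energy has an extensive barrier next to the AMP fixed point, without using replicas or the static approximation. For Gaussian spreading codes, this holds for every local driver, stoquastic or not, designed from $o(N/\ln N)$ matrix-vector products, where $N$ is the number of users. For binary codes, it holds for ARA with oracle or AMP candidates. At any positive temperature, a path that ends in a state more accurate than AMP must therefore cross a first-order transition. At zero temperature with arbitrarily weak random fields, its minimum gap is exponentially small.

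## I. Introduction

In CDMA multiuser detection, a receiver estimates $N$ binary symbols from $K$ noisy linear measurements. The optimal error was predicted by statistical mechanics [1] and later derived rigorously [2]. AMP [3,4] attains this error outside a range of ratios $K/N$ called the hard phase.

Quantum annealing offers a possible route through the hard phase, but first-order transitions obstruct it. In the ferromagnetic $p$-spin model, these can be removed by non-stoquastic drivers, by inhomogeneous driving [5], or by ARA [6]. ARA biases the spins towards an initial candidate and then withdraws the bias.

Arai, Ohzeki and Tanaka [7] applied ARA to CDMA detection. Their replica calculation predicts that a sufficiently accurate oracle candidate removes the transition. In their simulations, an equally accurate candidate produced by AMP did not. They attributed this to the absence of new information in such a candidate. However, a data-dependent bias does change the Hamiltonian, so another candidate, driver or path might still succeed.

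In this study, we rule out that possibility for a large class of protocols. A first-order transition is unavoidable whenever the final state improves on AMP by a fixed amount. This level is sharp, since AMP approaches it without annealing.

Section II reviews earlier work and defines the model. Section III establishes the barrier. Section IV derives the transition and the small gap, and treats the oracle and practical cases. Section V concludes. The appendices contain the conditioning argument and the extension to binary codes.

## II. CDMA model with quantum fluctuations

### A. Related work

The transverse-field CDMA model was analyzed in Ref. [8] and extended to ARA in Ref. [7]. Both use replica symmetry and the static approximation. Later analyses of ARA compare it with a classical analogue or include decoherence, in $p$-spin-type models [9]. Small hardware experiments have raised the question of whether annealing can outperform AMP in binary compressed sensing [10].

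On the classical side, AMP is not surpassed by first-order methods with finitely many steps [11] or by convex penalized regression [12]. In the spiked Wigner model with a stable fixed point, it is not surpassed by polynomials of degree $o(N)$ [13]. Barriers are known for very sparse regression [14] and, by comparison with a pure-noise model, for Gaussian additive models [15]. These results do not cover quantum Gibbs states with data-dependent biases.

We borrow several tools:

- Gaussian conditioning [4], the matrix-vector query model [16], and the reduction of first-order methods to a scalar channel [11].
- The second-moment method for spiked covariance matrices [17], and the use of a negative spike as an undetectable planting [18].
- Lindeberg replacement [19].

The new result is the barrier, together with its consequences for annealing.

### B. Formulation

The received signal is

$$y=A\xi+\mathbf n,\qquad K/N\to\alpha>0. \tag{1}$$

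Here $\xi$ is uniform on $\{\pm1\}^N$ and $\mathbf n\sim\mathcal N(0,T_0I)$ with $T_0>0$. The entries of $A$ are independent. They are either $\mathcal N(0,1/N)$ (Gaussian codes) or uniform on $\pm N^{-1/2}$ (binary codes).

The receiver may also hold a hint $\tau^0\in\{\pm1\}^N$, whose entries independently agree with $\xi$ with probability $c\in[1/2,1)$. The practical case is $c=1/2$.

**The AMP benchmark.** Put $h_c=\operatorname{artanh}(2c-1)$. For a single site and a standard Gaussian $Z$, define

$$X_\gamma=\tanh(h_c\tau^0+\gamma\xi+\sqrt\gamma Z),\quad \mathcal E(\gamma)=\mathbb E(1-X_\gamma^2),\quad \Phi(\gamma)=\frac{\alpha}{T_0+\mathcal E(\gamma)}.$$

Thus $X_\gamma$ is a posterior mean, $\mathcal E$ is its mean squared error, and $\mathcal E'=-\mathbb E(1-X_\gamma^2)^2$. Let $\gamma_0=0$, $\gamma_{t+1}=\Phi(\gamma_t)$ and $E_t=\mathcal E(\gamma_t)$. Bayes-optimal AMP starts from $x^0=(2c-1)\tau^0$ and iterates

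$$z^t=y-Ax^t+\frac{\gamma_tE_t}{\alpha}z^{t-1},\qquad x^{t+1}=\tanh\Big(h_c\tau^0+\gamma_{t+1}x^t+\frac{A^\top z^t}{T_0+E_t}\Big).$$

We use state evolution, which holds for both code ensembles [4,20]. For fixed $t$, the empirical laws of the iterates converge together with their second moments, and that of $(\xi_i,x_i^t)$ tends to the law of $(\xi,X_{\gamma_t})$.

The sequence $\gamma_t$ increases to the smallest fixed point $\gamma_*$ of $\Phi$. Write

$$E_*=\mathcal E(\gamma_*),\quad V_*=-\mathcal E'(\gamma_*),\quad M_*=\mathbb E|X_{\gamma_*}|,\quad p=\frac{E_*}{T_0+E_*}.$$

Here $M_*$ is the limiting overlap of $\operatorname{sgn}x^t$ with $\xi$. We assume strict stability:

$$\Phi'(\gamma_*)=\alpha p^2V_*/E_*^2<1. \tag{2}$$

Since $\Phi'(\gamma_*)\le1$ always, Eq. (2) fails only when $\alpha$ is a critical value of $\gamma[T_0+\mathcal E(\gamma)]$. It therefore holds for almost every $\alpha$.

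**Annealing protocols.** We identify functions of $\sigma\in\{\pm1\}^N$ with operators diagonal in the $z$ basis. The Hamiltonian is

$$\hat H=\frac s2|y-A\sigma|^2+\hat D-h\,\zeta\cdot\sigma,\qquad 0\le s\le1. \tag{3}$$

The last term is a quenched field of fixed strength $h\ge0$, with $\zeta$ an independent standard Gaussian vector. The ARA of Ref. [7], with candidate $\tau$, has $h=0$ and

$$\hat D=-(1-s)\sum_i\big[(1-\lambda)\tau_i\hat\sigma_i^z+\lambda\hat\sigma_i^x\big]. \tag{4}$$

A *protocol* is a path $u\in[0,1]\mapsto(s,T,\hat D)$ with $s(0)=0$, where $T$ is the temperature. For fixed constants $L$ and $\chi$, we require the following.

1. The element $D_{\sigma\sigma'}$ vanishes if $\sigma$ and $\sigma'$ differ at more than $L$ sites, and $\sum_{\sigma'}|D_{\sigma\sigma'}|\le LN$.
2. The quantities $s$, $T$ and $\hat D/N$ are $L$-Lipschitz in $u$. Also $T\le L$ and $\max(T,h)\ge1/\chi$.
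3. For Gaussian codes, the path is computed by a possibly randomized preprocessor that knows $y$ and $\tau^0$. It may adaptively request $o(N/\ln N)$ products of $A$ or $A^\top$ with vectors. Its computation is otherwise unrestricted.
4. For binary codes, the path in $(s,\lambda,T)$ is fixed and $\hat D$ is given by Eq. (4). The candidate is $\tau^0$, the sign of an AMP iterate, or any vector that is regular in the sense of Appendix B.

**Order parameter.** We measure the overlap with the part of the signal that AMP misses:

$$\mu(\sigma)=(\xi-x^t)\cdot\sigma/N. \tag{5}$$

Let $F(\hat H)=-T\ln\operatorname{Tr}e^{-\hat H/T}$, which is the ground-state energy at $T=0$. For a set $S$ of configurations, put $f(S)=F(\hat H|_S)/N$, where $\hat H|_S$ is the principal submatrix on $S$. Empty sets have $f=+\infty$.

## III. Analysis of the constrained free energy

**Theorem 1.** Assume Eq. (2). There are $\delta,b>0$, depending only on $(\alpha,T_0,c,\chi)$, with the following property. Fix $a\in(0,\delta)$, a sufficiently large $t$, and any protocol. With probability tending to one as $N\to\infty$, at every point of the path,

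$$f(a\le|\mu|\le\delta)\ \ge\ f(|\mu|<a)+ba^2. \tag{6}$$

At $u=0$, the restriction $|\mu|\le\delta$ can be dropped.

There are two obstacles. The driver is correlated with $A$, and no formula for the free energy is available. We remove the first by conditioning, which leaves a Gaussian matrix with a negative spike. We bypass the second by comparing this matrix with one whose spike is stronger but undetectable. This section treats Gaussian codes, and Appendix B treats binary codes.

### A. Reduction to a spiked matrix

**Lemma 1.** The data of the preprocessor can be extended to a *record* that determines the path, $x^t$, a vector $x\in[-1,1]^N$, an orthogonal projection $P$ of corank $o(N)$, and the objects $\hat D'$ and $\ell$ below. Put $w=\xi-x$, $\hat w=w/|w|$ and $v_i=1-x_i^2$.

(a) With probability tending to one, $\hat H$ is within $o(N)$ in norm of $\hat H[G(P\sigma-\kappa(\hat w\cdot\sigma)\hat w)]$, where $\kappa=1-\sqrt{1-p}$ and

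$$\hat H[R]=\hat D'-h\,\zeta\cdot\sigma+\frac s2|\ell(\sigma)-R(\sigma)|^2. \tag{7}$$

The matrix $G$ has $K'=K-o(N)$ rows and independent $\mathcal N(0,1/N)$ entries. It is independent of $\xi$ and the record. The operator $\hat D'-\hat D$ is diagonal with norm $O(N)$. The vectors $\ell(\sigma)$ have norm $O(\sqrt N)$ and span a space of dimension $o(N)$.

(b) In probability, the site averages of $v_i$ and $v_i^2$ tend to $E_*$ and $V_*$, and $|x-x^t|^2/N\to E_t-E_*$.

(c) There is a law $\mathbb Q$ under which, given the record, the $w_i$ are independent and centered with variances $v_i$. The true law $\mathbb P$ satisfies $\mathrm{KL}(\mathbb P\|\mathbb Q)=o(N)$.

The proof is in Appendix A. For every event $\mathcal A$,

$$\mathbb P(\mathcal A)\le\frac{\mathrm{KL}(\mathbb P\|\mathbb Q)+\ln2}{-\ln\mathbb Q(\mathcal A)}. \tag{8}$$

Hence events that are exponentially unlikely under $\mathbb Q$ have vanishing probability under $\mathbb P$.

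We now fix a record with the stated properties and work under $\mathbb Q$. An estimate holds *typically* if, for each fixed tolerance in its $o(1)$ terms, it fails with probability exponentially small in $N$. All estimates are uniform over such records.

### B. Properties of the free energy

The function $F$ is concave and 1-Lipschitz in operator norm. It increases under restriction to a subset of configurations. It also obeys the Bogoliubov inequality $F(\hat H+\hat X)\le F(\hat H)+\langle\hat X\rangle$.

For a vector $w$ and $\mu\in N^{-1/2}\mathbb Z$, the *slice* $\mu$ is the set where $|w\cdot\sigma/N-\mu|\le N^{-1/2}$.

**Lemma 2.** Let $\hat H$ have the form (3) or (7), possibly with a restriction and extra diagonal terms that do not depend on $\zeta$.

(a) If $|w|=O(\sqrt N)$ and $\max_i|w_i|\le\ln N$, then $F(\hat H)$ equals the minimum of its values on the slices, up to $o(N)$.

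(b) The function $\psi(\eta)=\mathbb E_{\zeta_i}F(\hat H-\eta\sigma_i)$ satisfies $|\psi''|\le\chi$ and $|\psi'''|\le6\chi^2$.

*Proof.* (a) Cut the axis of $w\cdot\sigma/N$ into intervals of length $N^{-1/2}$, with a uniformly random offset. Delete the matrix elements joining different intervals. Each nonzero element is deleted with probability $O(\ln N/\sqrt N)$. By the row-sum bound, the average of the resulting block-diagonal operators is within $o(N)$ of $\hat H$.

There are $O(\sqrt N)$ blocks, each contained in a slice. Concavity gives the lower bound on $F(\hat H)$, and restriction gives the upper bound.

(b) If $T\ge1/\chi$, Duhamel's formula and Hölder's inequality give $|\partial_\eta^jZ|\le T^{-j}Z$ for the partition function. The bounds follow by differentiating $-T\ln Z$. If $h\ge1/\chi$, then $\psi'$ is the Gaussian smoothing, at scale $h$, of a function bounded by one. The bounds follow by differentiating the Gaussian density. ∎

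Suppose the $w_i$ are independent, centered, of variance at most one, and independent of $\hat H$. Applying (b) one site at a time gives

$$\mathbb EF(\hat H-\eta\,w\cdot\sigma)\ge\mathbb EF(\hat H)-N\chi\eta^2/2. \tag{9}$$

We also use concentration [21]. On a fixed set of configurations, each free-energy density below is Lipschitz in $G$ and in the Gaussian vectors divided by $\sqrt N$, as long as their norms are bounded. Its dependence on a linear field with bounded independent entries has differences $O(1/N)$. It therefore typically equals its mean up to $o(1)$, simultaneously for polynomially many slices.

### C. The spike as a reduction of noise

Consider a vector $w$ as in Lemma 2(a), with $E_w=|w|^2/N$ bounded below and $|(I-P)w|=o(\sqrt N)$. The last condition holds typically for independent, centered, uniformly sub-Gaussian entries, by a net argument in dimension $o(N)$.

For $\nu\ge-\mu^2/E_w$ and an independent $g\sim\mathcal N(0,I_{K'})$, define

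$$R_{w,\mu,\nu}(\sigma)=G\Big(P\sigma-\frac{\mu}{E_w}w\Big)+\sqrt{\nu+\mu^2/E_w}\;g. \tag{10}$$

Let $f_w(\mu,\nu)$ be the free-energy density of $\hat H[R_{w,\mu,\nu}]$ on the slice $\mu$, averaged over $(G,g,\zeta)$. On this slice, each component of $R$ has covariance $\sigma\cdot P\sigma'/N+\nu+o(1)$. Thus $\nu$ is an added noise variance, which may be negative.

On the slice, $P\sigma-\mu w/E_w$ is within $o(\sqrt N)$ of its projection onto $w^\perp$. Moreover, $Gw$ is independent of the action of $G$ on $w^\perp$. It follows that, up to $o(1)$,

$$\text{a spike of strength }p\text{ gives the slice free energy } f_w(\mu,-p\mu^2/E_w). \tag{11}$$

The same holds for any strength in $[0,1)$. We write $f_0=\mathbb EF(\hat H[GP\sigma])/N$ for the unconstrained model without a spike.

**Lemma 3.** Put $B_+=\alpha s/2$ and $B_-=B_+/(1+s\chi)$. On a nonempty slice, for bounded $\nu'\ge\nu\ge-\mu^2/E_w$,

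$$B_-(\nu'-\nu)-o(1)\le f_w(\mu,\nu')-f_w(\mu,\nu)\le B_+(\nu'-\nu)+o(1).$$

*Proof.* Assume $s>0$, the other case being trivial. Pass from $\nu$ to $\nu'$ by adding $\sqrt{\nu'-\nu}\,g'$ to the residual $\ell-R$, with $g'$ an independent standard Gaussian vector. The Bogoliubov inequality gives the upper bound.

For the lower bound, condition on $g'$ and rotate it onto the first axis. Uniformly in $\sigma$, the first component of $\ell(\sigma)$ is $o(\sqrt N)$, because $g'$ is nearly orthogonal to any fixed space of dimension $o(N)$. The first component of Eq. (10) is $z\cdot\sigma/\sqrt N+o(\sqrt N)$, where $z$ is standard Gaussian and independent of the other rows.

Put $d=\sqrt{\alpha(\nu'-\nu)}$. Up to $o(N)$, the first row contributes

$$\frac{sN}{2}\Big(d-\frac{z\cdot\sigma}N\Big)^2\ge N\eta d-\eta\,z\cdot\sigma-\frac{N\eta^2}{2s}$$

for every $\eta$. Let $f_\perp$ be the mean free-energy density without this row. Equation (9) gives

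$$f_w(\mu,\nu')\ge f_\perp+\eta d-\frac{\eta^2}{2}\Big(\frac1s+\chi\Big)-o(1).$$

The maximum over $\eta$ is $f_\perp+B_-(\nu'-\nu)-o(1)$. Without $g'$, the first row has mean energy $o(N)$ in the state defined by the other rows. Hence $f_w(\mu,\nu)\le f_\perp+o(1)$. ∎

For random $w$ as in Eq. (9), take $\eta=\mu/\chi$ there and restrict to the slice $\mu$. Together with Lemma 3, this shows that typically

$$f_w(\mu,\nu)\ge f_0+\frac{\mu^2}{2\chi}-B_+|\nu|-o(1)\qquad(\nu\le0). \tag{12}$$

### D. A stronger spike that cannot be detected

By Eq. (2), we can fix $p'\in(p,1)$ with $\alpha p'^2V_*/E_*^2<1$.

**Lemma 4.** Let $w^G$ have independent entries $\mathcal N(0,v_i)$. With probability tending to one, on all slices,

$$f_{w^G}(\mu,-p'\mu^2/E_{w^G})\ge f_0-o(1).$$

*Proof.* Let $G'=G(I-\kappa'\theta\theta^\top)$, where $\theta=w^G/|w^G|$ and $\kappa'=1-\sqrt{1-p'}$. It suffices to show that $F(\hat H[G'P\sigma])/N=f_0+o(1)$ in probability. Restriction, concentration and Eq. (11) then give the claim.

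Round the $v_i$ down to multiples of $\varepsilon$, and group the sites by rounded value. Set the variance to zero in groups of fewer than $\sqrt N$ sites. In a remaining group $l$, of size $N_l$ and variance $\bar v_l$, rescale $w^G$ to have squared norm $N_l\bar v_l$. These changes move $\theta$ and the free-energy density by $O(\sqrt\varepsilon)+o(1)$. We may thus use the modified vector and let $\varepsilon\to0$ at the end.

Let $\bar E$ and $\bar V$ be the first two moments of the modified variances. For small $\varepsilon$ and large $N$, we have $(K'/N)p'^2\bar V/\bar E^2\le1-\varepsilon_1$ for some $\varepsilon_1>0$.

By Gaussian integration, the likelihood ratio of $G'$ to $G$ has second moment $\mathbb E(1-p'^2q^2)^{-K'/2}$, where $q$ is the overlap of two independent copies of $\theta$. Here

$$q=\frac1{N\bar E}\sum_lN_l\bar v_lq_l,$$

and the $q_l$ are independent with densities proportional to $(1-q_l^2)^{(N_l-3)/2}$. For $j\ge1$, apply Hölder's inequality to the factorization $\bar v|q|=(q^{2j})^{1/2j}(\bar v^2)^{1/2j}\bar v^{1-1/j}$. This gives

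$$q^{2j}\le\frac{\bar V}{\bar E^2}\sum_l\frac{N_l}Nq_l^{2j}.$$

Summing the series of the logarithm, we obtain

$$\mathbb E(1-p'^2q^2)^{-K'/2}\le\prod_l\mathbb E(1-q_l^2)^{-(1-\varepsilon_1)N_l/2}.$$

Each factor is a ratio of beta functions that tends to $\varepsilon_1^{-1/2}$, and the number of factors is bounded. By Cauchy–Schwarz, every event of vanishing probability for $G$ has vanishing probability for $G'$. Concentration around $f_0$ therefore carries over to $G'$. ∎

### E. Proof of Theorem 1

We first work at one point of the path, with $w=\xi-x$ in place of $\xi-x^t$. Fix a slice with $a\le|\mu|\le\delta$, and put $\nu=-p\mu^2/E_*$. We claim that typically

$$f_w(\mu,\nu)\ge f_0+b_0\mu^2-o(1) \tag{13}$$

for a constant $b_0>0$. If $s\le E_*/(2\alpha\chi)$, this follows from Eq. (12). We may thus assume that $s$, and hence $B_-$, is bounded below.

Choose $\varrho\in(0,1/2)$ with $p<(1-2\varrho)^2$. For a large constant $\Lambda$, define

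$$\mathcal J(w)=\min\Big\{f_0+B_+\mu^2,\ \min_{|\mu'-\mu|\le\varrho|\mu|}\big[f_w(\mu',\nu)+\Lambda(\mu'-\mu)^2\big]\Big\}.$$

Since $f_w(\mu,\nu)\ge\mathcal J(w)$, it suffices to bound $\mathcal J(w)$ from below.

*Step 1: the Gaussian vector.* We have

$$p'\mu'^2-p\mu^2\ge(p'-p)\mu^2-2|\mu||\mu'-\mu|.$$

Lemmas 3 and 4 therefore give

$$f_{w^G}(\mu',\nu)\ge f_0+\frac{B_-(p'-p)\mu^2-2B_+|\mu||\mu'-\mu|}{E_*}-o(1).$$

After adding $\Lambda(\mu'-\mu)^2$, the negative term costs at most $B_+^2\mu^2/(\Lambda E_*^2)$. For large $\Lambda$, with probability tending to one,

$$\mathcal J(w^G)\ge f_0+\tfrac12B_-(p'-p)\mu^2-o(1). \tag{14}$$

We also require $\Lambda\varrho^2\ge2B_+/E_*$.

*Step 2: isolating a block.* Divide the sites into $n$ blocks, each with $N/n+O(1)$ sites and total variance $NE_*/n+o(N)$. This can be done by sorting the $v_i$ and dealing them out cyclically. The number $n$ is fixed and large.

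We replace $w$ by an independent $w^G$ one block at a time. Write an intermediate vector as $\tilde w=w_1+w_2$, where $w_2$ is supported on the current block and $w_1$ on its complement. Let $\mu_1$ and $\mu_2$ label their slices. Typically $|\mu_2|\le2/n<\varrho a$.

For $|\mu_1-\mu|\le2\varrho|\mu|$, the choice of $\varrho$ makes $R_{w_1,\mu_1,\nu}$ well defined. Consider the intersection of slices $\mu_1,\mu_2,\mu'$ of $w_1,w_2,\tilde w$. Let $\Pi$ project onto the orthogonal complement of $w_1$ and $w_2$. Up to $o(\sqrt N)$, both $R_{\tilde w,\mu',\nu}$ and $R_{w_1,\mu_1,\nu}$ equal $G\Pi P\sigma$ plus an independent Gaussian vector that is constant in $\sigma$. In both cases, this vector has variance

$$\nu+\mu_1^2/E_{w_1}+\mu_2^2/E_{w_2}+o(1)$$

per component. The two mean free-energy densities on the intersection thus agree up to $o(1)$.

On the same intersection, the penalty is

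$$\Lambda(\mu'-\mu)^2=\Lambda(\mu_1-\mu)^2+\eta\mu_2+O(n^{-2})+o(1),\qquad\eta=2\Lambda(\mu_1-\mu).$$

Define

$$\Psi(\mu_1;w_2)=\Lambda(\mu_1-\mu)^2+\frac1N\mathbb E_{G,g,\zeta}F\big((\hat H[R_{w_1,\mu_1,\nu}]+\eta\,w_2\cdot\sigma)|_{\text{slice }\mu_1}\big).$$

By Lemma 2(a), both $f_{\tilde w}$ and $\Psi$ are minima over such intersections. Therefore

$$\mathcal J(\tilde w)=\min\Big\{f_0+B_+\mu^2,\ \min_{|\mu_1-\mu|\le2\varrho|\mu|}\Psi(\mu_1;w_2)\Big\}+O(n^{-2})+o(1). \tag{15}$$

The right side also contains intersections with $|\mu'-\mu|>\varrho|\mu|$. By Eq. (12) for $w_1$ and the choice of $\Lambda$, their penalized values are at least $f_0+B_+\mu^2-o(1)$. They do not affect the minimum.

*Step 3: replacing the block.* In $\Psi$, the vector $w_2$ appears only as a linear field, with $|\eta|\le2\Lambda|\mu|$. Corresponding entries of $w$ and $w^G$ have equal means and variances, and bounded third moments. Taylor's formula and Lemma 2(b) show that replacing the block changes the mean of $\Psi$ by at most $C|\mu|^3/n$.

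By concentration and Eq. (15), summing over the blocks gives, typically,

$$|\mathcal J(w)-\mathcal J(w^G)|\le C|\mu|^3+C/n+o(1),$$

provided $\max_i|w_i^G|\le\ln N$. The constant $C$ depends only on $(\alpha,T_0,c,\chi)$.

This proviso and Eq. (14) concern $w^G$ alone, and they hold with probability above $1/2$. By independence, the resulting lower bound on $\mathcal J(w)$ holds typically. Choose $\delta$ so that $C\delta\le B_-(p'-p)/4$, and let $n\to\infty$ after $N\to\infty$. This proves Eq. (13).

*Step 4: conclusion.* Equations (11) and (13), with Lemma 2(a), give

$$f(a\le|\mu|\le\delta)\ge f_0+b_0a^2-o(1).$$

Without the spike, some slice has free-energy density $f_0+o(1)$. By Eq. (12), it has $\mu=o(1)$. The spike changes the Hamiltonian there by $o(N)$, so $f(|\mu|<a)\le f_0+o(1)$. At $s=0$, Eq. (12) gives the required lower bound on all slices with $|\mu|\ge a$.

Equation (8) transfers these statements to $\mathbb P$. By Lemma 1(b), replacing $x$ with $x^t$ shifts $\mu$ by at most $\sqrt{E_t-E_*}+o(1)$, which is below $a/4$ for large $t$. Finally, the free-energy densities are Lipschitz in $u$, so a finite grid controls the whole path. Decreasing the constants gives Eq. (6). ∎

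## IV. Results for annealing

We first derive the consequences for a general protocol. We then specialize to the two settings of Ref. [7].

### A. First-order transition and minimum gap

We say that a state *beats AMP by $\varepsilon$* if its error or its magnetization satisfies

$$|\xi-\langle\sigma\rangle|^2/N\le E_*-\varepsilon\qquad\text{or}\qquad\xi\cdot\langle\sigma\rangle/N\ge M_*+\varepsilon.$$

**Theorem 2.** Assume Eq. (2), and fix a protocol, $\varepsilon\in(0,1)$ and $\varepsilon'>0$. Take $0<a\le\min(\delta,\varepsilon)/20$ and $t$ large. With probability tending to one, the following hold whenever the equilibrium state at $u=1$ beats AMP by $\varepsilon$.

(i) At some point of the path,

$$|f(\mu<a)-f(\mu>\delta)|\le\varepsilon',\qquad f(a\le\mu\le\delta)\ge f(\mu<a)+ba^2.$$

(ii) If $T=0$ along the path, then somewhere the gap between the two lowest eigenvalues of $\hat H$ is at most $e^{-c_1N}$. Here $c_1>0$ depends only on $a$, $b$ and $L$.

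Since $\varepsilon'$ is arbitrary, (i) describes a first-order transition. Two phases with distinct order parameters coexist and are separated by an extensive barrier.

*Proof.* State evolution gives $(\xi-x^t)\cdot x^t=o(N)$. Expanding around $x^t$, and using $\mathbb E|X_{\gamma_t}|\le M_*$, we obtain

$$\frac{|\xi-\langle\sigma\rangle|^2}N\ge E_t-2\langle\mu\rangle-o(1),\qquad\frac{\xi\cdot\langle\sigma\rangle}N\le M_*+\langle\mu\rangle+o(1).$$

Hence the final state has $\langle\mu\rangle\ge\varepsilon/2-o(1)$.

(i) By halving $\delta$ at the outset, we may use Eq. (6) up to $2\delta$. The difference $f(\mu>\delta)-f(\mu<a)$ is continuous in $u$ and positive at $u=0$. It suffices to show that it is at most $\varepsilon'$ at $u=1$.

Suppose otherwise. Then every slice with $\mu\ge2a$ lies at least $\varepsilon''=\min(\varepsilon',ba^2)$ above the equilibrium free-energy density. Since $\mu\le2$, Lemma 2(a) gives

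$$F\big(\hat H-\tfrac12\varepsilon''N(\mu-2a)_+\big)\ge F(\hat H)-o(N).$$

The Bogoliubov inequality yields $\langle(\mu-2a)_+\rangle=o(1)$. This contradicts the lower bound on $\langle\mu\rangle$.

(ii) We may assume that the ground state $\psi$ is unique along the path, since otherwise the gap vanishes. Its weight $W$ on $\{\mu>3a\}$ is then continuous in $u$. At $u=0$, the preceding argument gives $W=o(1)$. At $u=1$, the bound $\langle\mu\rangle\le3a+2W$ gives $W>\varepsilon/10$. Choose a point where $W=\varepsilon/10$.

Let $e_0$ be the ground-state energy there. For any real function $\phi(\sigma)$,

$$\langle\phi\psi,(\hat H-e_0)\phi\psi\rangle=-\frac12\sum_{\sigma,\sigma'}[\phi(\sigma)-\phi(\sigma')]^2\,\overline{\psi(\sigma)}H_{\sigma\sigma'}\psi(\sigma').$$

Consequently,

$$\langle\phi\psi,(\hat H-e_0)\phi\psi\rangle\le\frac{LN}2\sum_\sigma|\psi(\sigma)|^2\max_{\sigma'}[\phi(\sigma)-\phi(\sigma')]^2, \tag{16}$$

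where $\sigma'$ ranges over configurations within $L$ flips of $\sigma$.

We apply an Agmon-type weight, $\phi=\exp[\vartheta N(2a-|\mu-3a|)_+]-1$. It is supported inside the barrier, so the left side of Eq. (16) is at least $ba^2N\|\phi\psi\|^2$. Since $L$ flips change $N\mu$ by at most $4L$, the right side is at most

$$LN(e^{4\vartheta L}-1)^2(\|\phi\psi\|^2+1).$$

Choose $\vartheta>0$ with $L(e^{4\vartheta L}-1)^2=ba^2/2$. Then $\|\phi\psi\|\le1$, so the region $|\mu-3a|\le a$ has weight at most $(e^{\vartheta aN}-1)^{-2}$.

Now let $\phi$ be the indicator of $\{\mu>3a\}$. The left side of Eq. (16) is at least the gap times $W(1-W)$. The right side involves only configurations with $|\mu-3a|\le4L/N$, so it is exponentially small. ∎

### B. ARA in oracle cases

Take $\tau=\tau^0$ in Eq. (4). By Theorem 2, a path without a transition does no better than AMP supplied with the same hint. This gives a rigorous necessary condition on the accuracy $c$. Part of the excluded region is explicit.

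**Corollary.** Suppose that $\alpha\le4c(1-c)/e$. If $T_0$, $h$ and the final temperature are small enough, then the conclusions of Theorem 2 hold with probability tending to one for every protocol ending at $s=1$, $\hat D=0$.

*Proof.* We have $\mathcal E(0)=4c(1-c)$ and $-\mathcal E'\le\mathcal E$, so $\mathcal E(1)\ge\alpha$. Hence $\Phi(1)<1$, $\gamma_*<1$ and $E_*\ge\alpha$. Equation (2) holds because $\Phi'(\gamma_*)=\gamma_*V_*/(T_0+E_*)<1$.

Let $\sigma$ differ from $\xi$ at $\alpha N/8$ or more sites. In either ensemble, the Berry–Esseen theorem shows that each component of $A(\xi-\sigma)$ lies in $[-\rho,\rho]$ with probability at most $C\rho+o(1)$. For small $\rho$, the probability that at least half of them do is below $4^{-N}$. A union bound gives $|A(\xi-\sigma)|^2\ge\rho^2K/2$ for all such $\sigma$.

For small $T_0$, $h$ and $T$, these configurations have vanishing weight in the final state. Its error is then at most $\alpha/2+o(1)$, so it beats AMP by $\alpha/3$. ∎

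### C. ARA in practical cases

Now let $c=1/2$, so that the candidate is computed from the data alone. At $s=1$, $T=T_0$ and $h=0$, the equilibrium state of ARA is the Bayes posterior. The hard phase is the region where this state beats AMP.

Theorem 2 therefore forces a first-order transition throughout the hard phase, apart from the null set where Eq. (2) fails. This holds regardless of whether the accuracy of the candidate exceeds the oracle threshold of Ref. [7]. For weak noise and low final temperature, the Corollary gives the explicit range $\alpha\le1/e$.

For Gaussian codes, the conclusion also covers inhomogeneous fields, non-stoquastic terms such as $(\sum_i\hat\sigma_i^x)^2/N$, classical reverse annealing, and schedules tuned by the preprocessor.

## V. Conclusion

We proved that an extensive free-energy barrier lies next to the AMP fixed point along every protocol considered. Improving on AMP requires a first-order transition and, at zero temperature, passage through an exponentially small gap. In the hard phase, this establishes and generalizes the failure of practical candidates that Ref. [7] observed numerically.

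Several cases remain open.

- The proof needs $T_0>0$ and excludes $T=h=0$.
- It does not cover preprocessors that read all of $A$, such as single-spin-flip simulated annealing.
- It concerns equilibrium states and spectra, and does not bound diabatic dynamics.
- Where Bayes-optimal AMP is already optimal, it does not decide whether a particular ARA path meets a transition.

## Appendix A: Proof of Lemma 1

**Conditioning.** Add the $t$ AMP iterations to the preprocessor. After orthogonalization and padding, it works in rounds. Round $j$ obtains $A\mathsf v_j$ and then $A^\top\mathsf u_j$, where each family of vectors is orthonormal. We append $\lfloor\sqrt N\rfloor$ closing rounds, specified below. The total number of rounds is $k=o(N/\ln N)$.

At any moment, let $P$ and $\bar P$ project onto the orthogonal complements of the $\mathsf v_j$ and $\mathsf u_j$ used so far. Put

$$\Delta=T_0+|P\xi|^2/N,\qquad r=\bar P[y-A(I-P)\xi]=\bar P(AP\xi+\mathbf n).$$

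Given $\xi$, the history imposes linear constraints on the Gaussian pair $(A,\mathbf n)$. It fixes $A(I-P)$, $(I-\bar P)A$, $(I-\bar P)\mathbf n$ and $r$. Gaussian conditioning gives

$$\bar PAP=\frac{r(P\xi)^\top}{N\Delta}+\bar PG\Big[P-\big(1-\sqrt{T_0/\Delta}\big)\theta\theta^\top\Big],\qquad\theta=\frac{P\xi}{|P\xi|}, \tag{A1}$$

with $G$ an independent Gaussian matrix.

Let $d_j=\mathsf v_j\cdot\xi$, and let $e_j=\mathsf u_j\cdot r/\Delta$ just before the second product of round $j$. With $\Delta'=\Delta-d_j^2/N$, the new parts of the two products have the laws

$$\bar PA\mathsf v_j\sim\mathcal N\Big(\frac{d_jr}{N\Delta},\frac{\Delta'}{N\Delta}\bar P\Big), \tag{A2}$$

$$\sqrt NPA^\top\mathsf u_j\sim\mathcal N\Big(\frac{e_jP\xi}{\sqrt N},\,P-\Big(1-\frac{T_0}\Delta\Big)\theta\theta^\top\Big). \tag{A3}$$

Round $d_j$ towards zero to a multiple $\tilde d_j$ of $N^{-2}$, and round $e_j$ to an integer $\tilde e_j$. Complete the vector in Eq. (A3) to a vector $Z_j$ by adding $(I-P)(\tilde e_j\xi/\sqrt N+g_j)$, where $g_j$ is a fresh standard Gaussian vector. The record consists of the preprocessor's inputs, all products, and all $\tilde d_j,\tilde e_j,Z_j$.

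**The law $\mathbb Q$.** Under $\mathbb P$, $y$ is independent of $(\xi,\tau^0)$. Define $\mathbb Q$ by keeping the law of these inputs and generating the rest as follows.

- Draw the integers $N^2\tilde d_j$ and $\tilde e_j$ independently, with the value $m$ having probability proportional to $1/(1+m^2)$.
- Use Eq. (A2) with every $d_l$ replaced by $\tilde d_l$, including inside $r$ and $\Delta$. If $\sum_l\tilde d_l^2>N$, use any fixed law.
- Draw $Z_j\sim\mathcal N(\tilde e_j\xi/\sqrt N,I)$.

In the chain rule for relative entropy, each integer costs $O(\ln N)$ on average, since $|d_j|\le\sqrt N$ and $\mathbb E|r|^2=O(N)$. Each step (A2) costs $O(1)$, because $\Delta\ge T_0$ and the rounding precision is $N^{-2}$. Each $Z_j$ costs at most $\frac12+\frac12\ln(1+1/T_0)$. The total is $O(k\ln N)=o(N)$.

Under $\mathbb Q$, only $\tau^0$ and the $Z_j$ carry information about $\xi$. After $j$ rounds, the $\xi_i$ are conditionally independent with mean vector

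$$x_{(j)}=\tanh\Big(h_c\tau^0+\sum_{l\le j}\tilde e_lZ_l/\sqrt N\Big).$$

Taking $x=x_{(k)}$ proves (c).

**Two identities.** Given the integers, the sum above is a Gaussian channel of strength $\Gamma_j=\sum_{l\le j}\tilde e_l^2/N$. Put $w_{(j)}=\xi-x_{(j)}$. Hoeffding's inequality and a net argument show that, typically under $\mathbb Q$,

$$|w_{(j)}|^2/N=\mathcal E(\Gamma_j)+o(1),\quad|(I-P)w_{(j)}|^2=o(N),\quad w_{(j)}\cdot Px_{(j)}=o(N).$$

By Eq. (8), with $\mathbb P$-probability tending to one and uniformly in $j$,

$$\Delta=T_0+\mathcal E(\Gamma_j)+|Px_{(j)}|^2/N+o(1). \tag{A4}$$

This holds both after round $j$ and after the first product of round $j+1$.

Next consider $\omega=r/\Delta$ under $\mathbb P$. By Eq. (A2), the first product of a round adds to $\omega$ a centered Gaussian vector of covariance $(1/\Delta'-1/\Delta)\bar P$. The second product lowers $|\omega|^2$ by $e_j^2$.

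The quantity $|\omega|^2+\sum_le_l^2$ therefore has drift $K-o(N)$ times the increment of $1/\Delta$. Its martingale part has variance $O(N)$, since $1/\Delta\le1/T_0$ and $\mathbb E\sup|\omega|^2=O(N)$. Initially, $|\omega|^2=K/\Delta+o(N)$. Doob's inequality gives, uniformly in $j$,

$$\Gamma_j+\frac{|r|^2}{N\Delta^2}=\frac\alpha\Delta+o(1). \tag{A5}$$

Rounding the $e_l$ contributes only $O(\sqrt{k/N})$ here.

**Closing rounds.** Equations (A4) and (A5) imply $\Gamma_{j+1}\le\Phi(\Gamma_j)+o(1)$. The map $\Phi$ is increasing, and Eq. (2) gives $\Phi(\gamma)<\gamma$ just above $\gamma_*$. By induction, $\Gamma_j\le\gamma_*+o(1)$ for all $j$.

In a closing round, take $\mathsf v_{j+1}$ along $Px_{(j)}$. Take $\mathsf u_{j+1}$ along the version of $r$ computed from the $\tilde d_l$. A zero vector is replaced by any new direction. After this round, $Px_{(j)}=0$ and $|r|=o(1)$, so $\Gamma_{j+1}=\Phi(\Gamma_j)+o(1)$.

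The sequence $\Gamma_j$ is nondecreasing, and $\Phi(\gamma)>\gamma$ below $\gamma_*$. Hence $\Gamma_k\to\gamma_*$. Equation (A5) now gives $\Delta\to T_0+E_*$, and Eq. (A4) gives $|Px|=o(\sqrt N)$. Thus $\theta=\hat w+o(1)$.

Set

$$\ell(\sigma)=\bar P[y-A(I-P)\sigma],\qquad\hat D'=\hat D+\tfrac s2|(I-\bar P)(y-A\sigma)|^2.$$

Identifying the range of $\bar P$ with $\mathbb R^{K'}$, we obtain (a) from Eq. (A1).

The moment limits in (b) follow from Hoeffding's inequality under $\mathbb Q$, Eq. (8), and $\Gamma_k\to\gamma_*$. In the same way, $w\cdot(x-x^t)=o(N)$. Therefore $|x-x^t|^2=|\xi-x^t|^2-|w|^2+o(N)$, which completes (b). ∎

## Appendix B: Binary spreading codes

Consider a fixed finite sequence of products $A\phi_j$ and $A^\top\bar\phi_j$. Each input vector, and the final output, is a bounded Lipschitz entrywise function of earlier products and of $\tau^0$ or $y$. We call a vector *regular* if, for every $\varepsilon>0$, one such iteration approximates it within $\varepsilon\sqrt N$ with probability tending to one in both ensembles.

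The hint is regular. So is $x^t$, because state evolution makes the iterates uniformly square integrable and thus permits clipping. For $t\ge1$, the limit law of $x^t_i$ has no atom at zero, so $\operatorname{sgn}x^t$ is regular too.

**Soft constraints.** For $S\subset\mathbb R$, put $f^\Lambda(S)=F(\hat H+\Lambda N\operatorname{dist}(\mu,S))/N$. Let $S^+$ be the $a/4$-neighborhood of $S$. We may take $\delta<E_*/4$, so that all sets used contain configurations. Since $\|\hat H\|=O(N)$, Lemma 2(a) gives, for large $\Lambda$,

$$f(\mu\in S^+)-o(1)\le f^\Lambda(S)\le f(\mu\in S).$$

After adjusting the constants in Theorem 1, it suffices to compare the joint laws of these soft free energies in the two ensembles. We may assume $T>0$, at a cost of at most $T\ln2$. We may also replace $\tau$ and $x^t$ by their bounded approximations.

**Integrating over the iteration.** Treat $A\xi$ as the first product of the iteration. Add to every entry of every product an independent noise $e$, with density $\pi(e)\propto\exp(-\sqrt{1+\Omega^2e^2})$. The quadratic term of $\hat H$ is left unchanged.

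The functions are bounded and Lipschitz, and $\|A\|=O(1)$ with probability tending to one. The outputs therefore move by at most $C[\sum\min(e^2,1)]^{1/2}$. The free energy moves by at most $\varepsilon N+(C/\varepsilon)\sum\min(e^2,1)$.

Let $\tilde Z$ be the partition function averaged over this noise. For fixed $C'$, we have $\mathbb E\exp[C'\min(e^2,1)]\to1$ as $\Omega\to\infty$. Hence $-(T/N)\ln\tilde Z$ is within $2\varepsilon$ of $f^\Lambda(S)$ for large $\Omega$. Taking the noisy products as integration variables gives

$$\tilde Z=\int dz\,d\bar z\,\prod_j\pi(z^j-A\phi_j)\,\pi(\bar z^j-A^\top\bar\phi_j)\operatorname{Tr}e^{-\hat H/T}. \tag{B1}$$

Here $\pi$ of a vector denotes the product over its entries, and $\hat H$ includes the penalty. At fixed $(z,\bar z)$, the Hamiltonian depends on $A$ only through its quadratic term.

**Derivatives in one entry.** Fix an entry in row $l$, and let $\rho=(y-A\sigma)_l$. The function $\ln\pi$ is analytic with bounded derivative in a strip. Shift the entry by a complex number $\omega$ with $|\omega|\le\omega_0$, a small constant. The Hermitian part of the total exponent in Eq. (B1) increases by at most

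$$(|\omega|/\omega_0)\,[C+s\rho^2/(2T)],\qquad C\ge1.$$

Let $\langle\cdot\rangle_\varnothing$ be the average defined by Eq. (B1) with $s\rho^2/2$ removed from $\hat H$. Put $Y=C+s\langle\rho^2\rangle_\varnothing/(2T)$. We use $|\operatorname{Tr}e^M|\le\operatorname{Tr}e^{(M+M^\dagger)/2}$ [22], convexity of the log partition function, and the Bogoliubov inequality. They give

$$|\tilde Z(\omega)|\le\tilde Z\,e^{|\omega|Y/\omega_0}.$$

Cauchy's estimate on the circle of radius $\omega_0/Y$ then bounds the first three derivatives of $\ln\tilde Z$ by $CY^3$.

To bound the moments of $Y$, let $\langle\cdot\rangle_0$ be the average in which row $l$ is also set to zero in the factors $\pi$. This average is independent of the row $A_l$. Restoring the row in those factors multiplies the weight by $e^U$, where Taylor's formula gives

$$|U|\le C|A_l|^2+C\sum_m|A_l\cdot W_m|.$$

There are boundedly many vectors $W_m$. Their entries are bounded and do not depend on $A_l$. By Jensen's inequality,

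$$\langle\rho^2\rangle_\varnothing\le\langle\rho^2e^U\rangle_0\,\langle e^{-U}\rangle_0.$$

The variables $\rho$ and $A_l\cdot W_m$ are uniformly sub-Gaussian, and $|A_l|^2$ has bounded exponential moments. Every fixed moment of $Y$ is therefore bounded. This remains true for any mixture of Gaussian and binary entries, and when one entry is scaled by a factor in $[0,1]$.

Now replace the $O(N^2)$ entries one at a time. Their first two moments agree. Each replacement thus changes the mean of a smooth test function of the quantities $N^{-1}\ln\tilde Z$ by $O(N^{-5/2})$. The total change is $O(N^{-1/2})$, so Theorem 1 holds for binary codes. ∎
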